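# A Short Proof of Tractable Inference for Discrete Probabilistic Programs, via Relative Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete probabilistic program (DPP) can describe a model exponentially larger than its own text. Peterseim and Lopuhaä-Zwakenberg proved that inference still takes polynomial time if every function has bounded treewidth and the acceptance probability is at worst exponentially small. We give a short, elementary proof of their theorem, which also removes the second hypothesis.

The proof tabulates each function by variable elimination and carries out the computation once, in floating point. Nothing is subtracted, so the relative error is controlled however small the probabilities become.

**Keywords:** probabilistic programming, treewidth, variable elimination, floating-point arithmetic

## 1 Introduction

### 1.1 Discrete probabilistic programs

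A discrete probabilistic program [8] flips biased coins, combines the results with Boolean connectives, and conditions on events by means of `observe` statements. It may also define functions and call them, without recursion. Figure 1 shows a program with $O(m)$ lines that infers a hidden bit from $2^m$ weak tests.

```
test_0(z) :=              test_{i+1}(z) :=      main() :=
  let u = flip(1/2);        test_i(z);            let z = flip(1/2);
  let v = flip(2^-m);       test_i(z)             test_m(z);
  let w = z ∧ v;                                  z
  let y = u ∨ w;
  observe(y)
```

**Figure 1.** Put $\lambda=(1+2^{-m})^{2^m}\in[2,3]$. All observations succeed with probability $(1+\lambda)2^{-2^m-1}$. Given that they do, `main` returns *true* with probability $\lambda/(1+\lambda)$.

### 1.2 The inference problem

The *acceptance probability* $p_{\rm acc}$ of a program $f$ is the probability that all its observations succeed. We write $p_f$ for the probability that $f$ returns *true*, conditioned on this event.

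**Problem 1.** Given a DPP $f$ with no inputs and one output, and an integer $d\ge1$, find $p_f$ to within $2^{-(d+1)}$.

In general this is PSPACE-hard [8]. Suppose that $f$ has $M$ functions, each with fewer than $N$ assignments, fewer than $L$ distinct callees, and a primal graph of treewidth at most $k$. The main theorem of Peterseim and Lopuhaä-Zwakenberg [14, Theorem 55] solves Problem 1, for $p_{\rm acc}>0$, in time

$$2^{O(k)}\,(LMN)^3\,d^2\,\ell^3,\qquad \ell:=\log_2(2/p_{\rm acc}). \tag{1}$$

A further factor for the bit length of the coin probabilities is allowed when these are long. For Figure 1 we have $k=2$, but $\ell\ge 2^m$, so the bound is exponential.

### 1.3 Contributions

We give a simpler proof, and it yields a stronger statement.

**Main result 2** (Theorem 9 paraphrased). Let $n=MN$, and let the coin probabilities be fractions of $B$-bit integers. Then Problem 1 can be solved in time $2^{O(k)}\,n\,(n+d)(n+d+B)$.

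This implies (1); see Remark 10. It also shows that inference is fixed-parameter tractable in the treewidth alone, which [14] obtains for call graphs of bounded depth. For Figure 1 the time is $O(m(m+d)^2)$. The only external algorithm we use is a standard one for finding tree decompositions [12], which [14] uses as well.

### 1.4 Idea of proof

To our knowledge, the only earlier proof of (1) is that of [14]. It turns a tree decomposition into a branch decomposition, then into a hierarchy of small string diagrams, then into a term of a hypergraph category, and finally into an arithmetic circuit. The circuit is evaluated with small *absolute* error. This requires all intermediate values to lie in $[0,1]$, which is proved using free gs-monoidal categories and a wire-bending argument. It also requires a search for a precision at which the unknown number $p_{\rm acc}$ can safely be divided by.

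Our proof has two steps.

1. Each entry in the table of a function is a sum of products of entries of earlier tables. Removing the leaves of a tree decomposition one by one computes this sum. This gives the circuit directly.
2. The circuit only adds and multiplies non-negative numbers, so in floating point each gate at worst roughly doubles the *relative* error. Relative error does not depend on the size of the values, and it survives division. Hence neither the $[0,1]$ bound nor the search is needed.

Both techniques are known. The first is variable elimination [13, 6]. Encapsulating inference in reusable components goes back at least to Koller and Pfeffer [11]. The closest precedent is the algorithm of Chiang and Riley for nonrecursive factor graph grammars [4, Theorem 15 and Proposition 16], into which probabilistic programs can be translated [5]. Their bound counts arithmetic operations. It does not by itself settle Problem 1, since the exact operands can have exponentially many digits.

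The second is rounding analysis in the style of Wilkinson [16]. It has been applied to probabilistic circuits by Shah et al. [15] and to weighted model counting by Bryant [3]. That floating-point exponents stay short even under repeated squaring is noted by Demmel et al. [7].

From [14] we keep the clique bound on the arities of functions, and the use of a circuit with one bit of working precision per gate. Our contribution is to show that these elementary ingredients suffice, and that they eliminate $p_{\rm acc}$.

### 1.5 Algebraisation

The second main result of [14] converts string diagrams of small treewidth into terms of small width. Our inference algorithm does not need it. Since it has other applications, Appendix A gives a short proof of that result too.

## 2 Syntax: functions and primal graphs

We restate the model of [14], where functions are called *dot diagrams*. Bold letters denote lists of variables, and juxtaposition denotes concatenation.

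**Definition 3** (Function). A *function* $g$ consists of a finite set $X_g$ of variables, lists $\mathsf{in}_g$ and $\mathsf{out}_g$ of variables, and a list $A_g$ of *assignments* $\mathbf y=h(\mathbf x)$. Here $h$ is either another function or one of the *primitives* $\land$, $\lor$, $\lnot$, $\mathtt{observe}$ and $\mathtt{flip}(\theta)$, with $\theta\in[0,1]$ rational. The lengths of $\mathbf x$ and $\mathbf y$ are the numbers of inputs and outputs of $h$.

**Definition 4** (DPP). A *DPP* $f$ is a sequence of functions $f_1,\dots,f_M$ such that:

1. each function calls only earlier ones, and each function except $f_M$ is called;
2. in each function, every variable is *introduced* exactly once, meaning that it occupies exactly one position among the input list and the left-hand sides of the assignments;
3. the assignments of each function can be ordered so that variables are introduced before they are used.

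The inputs and outputs of $f$ are those of $f_M$.

**Definition 5** (Primal graph, treewidth). The *primal graph* of $g$ has vertex set $X_g$. Its edges are obtained by forming a clique on the inputs, on the outputs, and on the variables of each assignment.

A *tree decomposition* of a graph is a tree with a set $X_t$ of vertices, called a *bag*, at each node $t$. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *treewidth* is the least $k$ for which there is a decomposition with bags of size at most $k+1$.

Every clique $K$ lies in a bag, and such a bag is easy to find. Root the tree, let $\mathrm{top}(x)$ be the highest node containing $x$, and choose $x\in K$ with $\mathrm{top}(x)$ deepest. Each $y\in K$ shares some node $t$ with $x$. Then $\mathrm{top}(x)$ lies on the path from $t$ to $\mathrm{top}(y)$, so its bag contains $y$. In particular, cliques have at most $k+1$ vertices.

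**Theorem 6** (Korhonen [12, Theorem 1.1]). Given a graph with $\nu$ vertices and an integer $j$, one can in time $2^{O(j)}\nu$ either find a tree decomposition with bags of size at most $2j+2$, or determine that the treewidth exceeds $j$.

Trying $j=0,1,2,\dots$ gives bags of size at most $2k+2$ in time $2^{O(k)}\nu$, without knowing $k$. The number of bags is bounded by the running time. (The empty graph gets one empty bag.) Throughout, $2^{O(k)}$ stands for $C^{k+1}$ with an absolute constant $C$. Times refer to a random-access machine, with long arithmetic charged bit by bit.

## 3 Semantics: sums of products

Every primitive or function $h$ has a *table* $[\![h]\!](\beta\mid\alpha)$, indexed by Boolean input values $\alpha$ and output values $\beta$.

**Definition 7** (Semantics). For a connective $h$, the entry is $1$ if $\beta=h(\alpha)$ and $0$ otherwise. The primitive $\mathtt{flip}(\theta)$ has no input, and has entries $\theta$ at output $1$ and $1-\theta$ at output $0$. The primitive $\mathtt{observe}$ has no output, and has entry $\alpha$ at input $\alpha\in\{0,1\}$. For a function $g$,

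$$[\![g]\!](\beta\mid\alpha):=\sum_{\substack{\phi\colon X_g\to\{0,1\}\\ \phi(\mathsf{in}_g)=\alpha,\ \phi(\mathsf{out}_g)=\beta}}\ \ \prod_{(\mathbf y=h(\mathbf x))\in A_g}[\![h]\!]\big(\phi(\mathbf y)\mid\phi(\mathbf x)\big). \tag{2}$$

For a DPP $f$ with no inputs and one output, let $p$ and $q$ be the entries of $[\![f_M]\!]$ at outputs $1$ and $0$. Then $p_{\rm acc}:=p+q$ and $p_f:=p/p_{\rm acc}$, with $p_f:=0$ if $p_{\rm acc}=0$.

By the chain rule, (2) is the probability that a run on input $\alpha$ passes all observations and returns $\beta$. The rest of this section checks that this is also the semantics used in [14]. The fact is standard; compare [10, Theorem 5.1].

Write $g'\circ g$ for the result of gluing the outputs of $g$ to the inputs of $g'$, and $g\otimes g'$ for the disjoint union. The *wiring* $W(\mathbf u;\mathbf v)$ has inputs $\mathbf u$, outputs $\mathbf v$, no other variables and no assignments. The *structural wirings*, for $\mathbf x\mathbf y$ without repetitions, are

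$$\begin{aligned}\mathrm{id}&=W(\mathbf x;\mathbf x),&\mathrm{copy}&=W(\mathbf x;\mathbf x\mathbf x),&\mathrm{del}&=W(\mathbf x;\,),\\ \mathrm{swap}&=W(\mathbf x\mathbf y;\mathbf y\mathbf x),&\mathrm{equate}&=W(\mathbf x\mathbf x;\mathbf x),&\mathrm{new}&=W(\,;\mathbf x).\end{aligned}$$

The semantics of [14] first inlines all calls. It then applies the unique map to matrices that sends:

- each primitive to its table;
- $\circ$ and $\otimes$ to the matrix product and the Kronecker product;
- each structural wiring to the 0/1 matrix that tests whether positions with the same variable carry the same value.

**Lemma 8.** The semantics of [14] agrees with Definition 7.

*Proof.* Inlining and gluing both take a disjoint union of two variable sets and identify certain pairs of variables. A valuation of the result is a pair $(\phi,\psi)$ of valuations that agree on those pairs.

When a call $\mathbf y=h(\mathbf x)$ is inlined, agreement means $\psi(\mathsf{in}_h)=\phi(\mathbf x)$ and $\psi(\mathsf{out}_h)=\phi(\mathbf y)$. Summing over $\psi$ first gives back the factor $[\![h]\!](\phi(\mathbf y)\mid\phi(\mathbf x))$. So inlining preserves (2).

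For $g'\circ g$, grouping the pairs by their common value on the glued lists gives the matrix product. For $g\otimes g'$ the sum factors, giving the Kronecker product. On a single primitive or a structural wiring, (2) has at most one term and gives the prescribed entry. So (2) is the map described above. ∎

## 4 An inference algorithm

**Theorem 9.** Let $f$ be a DPP with no inputs and one output. Suppose that it has $M$ functions, each with fewer than $N$ assignments and a primal graph of treewidth at most $k$, and that its coin probabilities are fractions of integers with at most $B\ge1$ bits. Put $n:=MN$ and let $d\ge1$.

Then $p_f$ can be approximated with absolute error at most $2^{-(d+1)}$ in time

$$2^{O(k)}\,n\,(n+d)(n+d+B).$$

In the same time one obtains a floating-point number $\rho$ with $|\rho-p_f|\le 2^{-(d+2)}p_f$.

**Remark 10.** This contains the bound (1), with bit length treated as in the footnote to its proof in [14]. In general, that footnote allows an extra factor $B$, and our bound is at most $2^{O(k)}n^3d^2B$. The factor is omitted when $B$ is at most the working precision used there, which is $2^{O(k)}n+O(d+\ell)$. In that case our bound is at most $2^{O(k)}n^3d^2\ell$. The footnote also admits probabilities that are available only through their leading digits; Appendix B derives (1) for that input model.

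The proof has the following parts:

- **Sec. 4.1** computes a sum of products along a tree decomposition;
- **Sec. 4.2** evaluates any subtraction-free circuit with small relative error;
- **Sec. 4.3** applies both to (2).

### 4.1 Variable elimination

A *factor* on a set $Y$ of variables is a map $\{0,1\}^Y\to\mathbb Q_{\ge0}$, stored as a table.

**Lemma 11.** Suppose we are given a tree decomposition of a graph on $X$, with $\tau$ bags of size at most $w$, and factors $F_1,\dots,F_m$ on cliques $Y_1,\dots,Y_m$. Then

$$Z:=\sum_{\phi\colon X\to\{0,1\}}\ \prod_{j=1}^m F_j(\phi|_{Y_j})$$

can be computed from the entries of the factors and the constant $1$ by $O(2^w(m+\tau))$ additions and multiplications. The list of operations does not depend on the values of the entries, and can be written down in time $2^{O(w)}(m+\tau)$.

*Proof.* Give each bag $X_t$ a factor $T_t$, initially constant $1$. Multiply each $F_j$ into the factor of one bag containing $Y_j$. We maintain the invariant that $Z$ is the sum of $\prod_t T_t$ over all valuations of the variables in the remaining bags.

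Let $t$ be a leaf with neighbour $u$. By the subtree condition, the variables of $X_t\setminus X_u$ lie in no other remaining bag. Sum $T_t$ over these variables, multiply the resulting factor on $X_t\cap X_u$ into $T_u$, and delete $t$. This preserves the invariant, by distributivity. When one bag remains, add up its entries.

Each of these $m+\tau$ steps uses $O(2^w)$ operations, which can be listed in time $2^{O(w)}$. ∎

### 4.2 Floating-point evaluation

A *circuit* of size $S$ is a sequence of gates $c_1,\dots,c_S$. Each gate is a non-negative rational constant, or the sum or product of two earlier gates. We also write $c_i$ for the value of the gate.

Fix a precision $b$. Write $x>0$ as $y2^e$ with $e\in\mathbb Z$ and $2^b\le y<2^{b+1}$, and put $\mathrm{fl}(x):=\lfloor y\rfloor2^e$. This *floating-point number* is stored as its mantissa $\lfloor y\rfloor$ and its exponent $e$, both in binary. With $\mathrm{fl}(0):=0$, we have

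$$(1-2^{-b})\,x\le \mathrm{fl}(x)\le x\qquad(x\ge0). \tag{3}$$

**Lemma 12.** Let $c_1,\dots,c_S$ be a circuit whose constants are fractions of integers with at most $B$ bits, and let $b>S$. In time $O(Sb(b+B))$ one can compute floating-point numbers $\tilde c_i$, with exponents of $O(b+\log B)$ bits, such that

$$(1-2^{S-b})\,c_i\le\tilde c_i\le c_i\qquad(1\le i\le S).$$

*Proof.* Evaluate the gates in order, applying $\mathrm{fl}$ at each one.

*Error.* Put $\eta:=1-2^{-b}$. We show by induction that $\eta^{2^i-1}c_i\le\tilde c_i\le c_i$. For a constant this follows from (3). Otherwise, each operand has been scaled by a factor between $\eta^{2^{i-1}-1}$ and $1$. The operands are non-negative, so their sum or product is scaled by a factor between $\eta^{2^i-2}$ and $1$. Rounding costs at most one more factor $\eta$, which completes the induction. By Bernoulli's inequality, $\eta^{2^S}\ge1-2^{S-b}$.

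*Exponents.* Every nonzero value satisfies $|\log_2c_i|\le2^iB$. Indeed, this holds for constants, a product at most doubles the bound for its operands, and a sum increases it by at most $1$. Since $c_i/2\le\tilde c_i\le c_i$, every exponent has absolute value at most $2^SB+b+2$, and so has $O(b+\log B)$ bits.

*Time.* A constant is rounded by aligning numerator and denominator and performing $O(b)$ steps of long division. Operations with a zero operand are trivial. For a product, multiply the mantissas, add the exponents and truncate. For a sum $\mu2^e+\mu'2^{e'}$ with $e\ge e'$ there are two cases. If $e-e'>b$, then $\mu'2^{e'}<2^e$, so the rounded sum is just $\mu2^e$. Otherwise shift by at most $b$ places, add and truncate. With schoolbook arithmetic, each gate takes time $O(b(b+B))$. ∎

### 4.3 Proof of Theorem 9

*The tables are small.* The input list of a function consists of distinct variables forming a clique, and so does the left-hand side of any assignment. These lists therefore have length at most $k+1$. Every variable occurs in one of them, so a function has at most $N(k+1)$ variables. Output lists also have length at most $k+1$: that of $f_M$ has length $1$, and that of any other function is as long as the left-hand side of a call to it. Hence each function has at most $4^{k+1}$ table entries.

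*The circuit.* Treat $g=f_1,\dots,f_M$ in order. Theorem 6 gives a tree decomposition of the primal graph of $g$ with $2^{O(k)}N$ bags of size at most $2k+2$.

Each entry (2) is a sum of the form in Lemma 11. An assignment contributes a factor on the clique of its variables, whose entries are constants or gates already built. The conditions $\phi(\mathsf{in}_g)=\alpha$ and $\phi(\mathsf{out}_g)=\beta$ contribute at most $2k+2$ factors with values in $\{0,1\}$, each on a single variable. So the whole table of $g$ costs $2^{O(k)}N$ gates.

Add a last gate for $p+q$. In time $2^{O(k)}nB$ we have built a circuit of size $S\le2^{O(k)}n$ with gates for $p$ and $p_{\rm acc}$. Its constants are $0$, $1$ and the fractions $\theta$ and $1-\theta$, which are formed exactly from the input.

*The quotient.* Apply Lemma 12 with $b:=S+d+3$, and put $\varepsilon:=2^{-(d+3)}$. If $\tilde p_{\rm acc}=0$, then $p_{\rm acc}=0$ and we return $0$. Otherwise compute $\rho:=\mathrm{fl}(\tilde p/\tilde p_{\rm acc})$ by dividing the mantissas and subtracting the exponents. Lemma 12 and (3) give

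$$(1-\varepsilon)^2\,p_f\le\rho\le\frac{p_f}{1-\varepsilon},$$

so $|\rho-p_f|\le2\varepsilon p_f=2^{-(d+2)}p_f$. As $p_f\le1$, truncating $\rho$ after $d+2$ fractional binary digits leaves an absolute error of at most $2^{-(d+1)}$.

The total time is $2^{O(k)}nB+O(Sb(b+B))\le2^{O(k)}n(n+d)(n+d+B)$. ∎

## 5 Conclusion

Inference for DPPs of bounded treewidth needs only variable elimination and one pass of floating-point arithmetic, at a precision known in advance. The acceptance probability enters (1) because errors are measured absolutely. Once they are measured relatively, doubly exponentially unlikely observations cause no extra cost, and very small posterior probabilities are obtained with small relative error.

## A Algebraisation from a tree decomposition

This appendix proves [14, Theorem 32] and is independent of Section 4. The construction follows the classical correspondence between tree decompositions and graph expressions [1, 2]. See also [9] for a width bound in the case of graphs.

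A *dot diagram* consists of the data of Definition 3, with sorted variables and with arbitrary typed symbols in place of the primitives. The conditions of Definition 4 are not imposed. A *term* is built with $\circ$ and $\otimes$ from these symbols and the structural wirings, the latter being atomic for every list of sorts. An *algebraisation* of $g$ is a term that denotes $g$, up to renaming variables and reordering assignments.

The *arity* of a symbol, diagram or term is its number of inputs plus its number of outputs. The *width* of a term is the largest arity of a sub-term, and its *DAG-size* is the number of distinct sub-terms.

**Theorem 13.** Let $g$ be a dot diagram with $N-1$ assignments, in which every variable is an input, is an output, or occurs in an assignment. Let $k$ be the treewidth of its primal graph, and let $a\ge1$ bound the arities of $g$ and of the symbols in it. Then an algebraisation of width $O(k+a)$ and DAG-size $O(N(k+a))$ can be computed in time $2^{O(k)}Na^2$.

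The size bound in [14] is $O(N(k+a)^2)$; the other two bounds are the same.

*Proof.* *Wirings.* Composing with a layer $\mathrm{id}\otimes c\otimes\mathrm{id}$, for a structural wiring $c$, edits the output list of a diagram. One layer can move an entry to any position, merge two adjacent entries, drop an entry, insert a fresh variable, or duplicate an entry.

To build $W(\mathbf u;\mathbf v)$, start from the identity and label its positions by $\mathbf u$. Merge entries with equal labels, drop those absent from $\mathbf v$, insert those absent from $\mathbf u$, and then duplicate and reorder to obtain $\mathbf v$. If $r:=1+|\mathbf u|+|\mathbf v|$, this takes $O(r)$ layers. The term has width $O(r)$ and $O(r)$ nodes, and is written down in time $O(r^2)$.

*The tree.* The primal graph is built in time $O(Na^2)$. It is covered by $N+1$ cliques, so it has at most $(N+1)(k+1)$ vertices. Take the decomposition of Theorem 6 and root it. Place each assignment at one node whose bag contains its variables, and add the inputs and outputs of $g$ to every bag.

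In one bottom-up pass, delete every non-root node that has no assignment and at most one child, attaching that child to the parent. The nodes containing any given variable still form a nonempty subtree. At most $N$ remaining nodes are the root or carry an assignment. These include all leaves, and every other node has at least two children. So at most $2N$ nodes remain, with bags of size at most $2k+2+a$.

*The term.* Let $\mathbf z_t$ list the bag at $t$ without repetitions. Working upwards, we build a term $s_t$ for the diagram with no inputs, outputs $\mathbf z_t$, and the variables and assignments of the subtree at $t$. Start with $s:=W(\,;\mathbf z_t)$. For each child $u$, replace $s$ by

$$W(\mathbf z_t\mathbf z_u;\mathbf z_t)\circ(s\otimes s_u).$$

By the subtree condition, a variable common to $s$ and $s_u$ lies in both bags. So this identifies the two copies of each common variable, and nothing else. Next, for each assignment $\mathbf y=h(\mathbf x)$ placed at $t$, replace $s$ by

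$$W(\mathbf z_t\mathbf y;\mathbf z_t)\circ(\mathrm{id}\otimes h)\circ W(\mathbf z_t;\mathbf z_t\mathbf x)\circ s.$$

Since $\mathbf x$ and $\mathbf y$ lie in the bag, this adds exactly that assignment. The final value of $s$ is $s_t$. For the root $t$, the term $W(\mathbf z_t\,\mathsf{in}_g;\mathsf{out}_g)\circ(s_t\otimes\mathrm{id})$ denotes $g$.

We have used $O(N)$ wirings, and all sub-terms have arity $O(k+a)$. This gives the width and size bounds. Writing the term takes time $O(N(k+a)^2)$. Equal sub-terms can then be merged in linear time, by radix sorting the nodes in order of height. The total time is $2^{O(k)}Na^2$. ∎

## B Probabilities given by their digits

Suppose that we cannot read the coin probabilities in full, but can obtain the first $D$ fractional binary digits of each in time $O(D^2)$. Assume $p_{\rm acc}>0$. We show that Theorem 9 still gives (1), using a search like that of [14].

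For $j=1,2,\dots$, let $f'$ be $f$ with its probabilities truncated to $n+d+j$ digits, and mark its quantities with a prime. A run flips at most $N^M\le2^n$ coins. Drive corresponding coins of $f$ and $f'$ by the same uniform random number. By the union bound, the two runs differ with probability at most $\delta:=2^{-d-j}$. Hence $|p'-p|\le\delta$ and $|p'_{\rm acc}-p_{\rm acc}|\le\delta$.

Run the algorithm of Theorem 9 on $f'$ with $d+1$ in place of $d$, and return its answer as soon as $\tilde p'_{\rm acc}\ge2^{3-j}$. At that point

$$|p_{f'}-p_f|=\frac{|(p'-p)+p_f\,(p_{\rm acc}-p'_{\rm acc})|}{p'_{\rm acc}}\le\frac{2\delta}{2^{3-j}}=2^{-(d+2)},$$

so the total error is at most $2^{-(d+1)}$.

Since $\tilde p'_{\rm acc}\ge(p_{\rm acc}-2^{-j})/2$, we stop at the latest when $2^{5-j}\le p_{\rm acc}$, that is, after $O(\ell)$ rounds. Each round takes time $2^{O(k)}n(n+d+\ell)^2$. The total is at most $2^{O(k)}n^3d^2\ell^3$, which is within (1). ∎
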